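\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\RHom}{R\mathcal Hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[$F$-regularity of pluri-theta divisors]{On the $F$-regularity of pluri-theta divisors in positive characteristic}
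\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\Theta)$ be a principally polarized abelian variety over an algebraically closed field of characteristic $p>0$. We classify the effective divisors $D\equiv m\Theta$, with $p\nmid m$, such that $(A,\frac 1mD)$ is not strongly $F$-regular. Apart from the examples known in characteristic $0$, they all come from one canonical $\Q$-divisor, which exists on an indecomposable factor of dimension at least $2$ exactly when that factor is supersingular and defined over a finite field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Divisors on a principally polarized abelian variety (ppav) $(A,\Theta)$ cannot be very singular, and the extremal cases reflect the structure of $A$.

In characteristic $0$ this is well understood. Koll\'ar proved that $(A,\Theta)$ is log canonical \cite[17.13]{Kol95}. Ein and Lazarsfeld extended this to the pairs $(A,\frac 1mD)$ with $D\in|m\Theta|$, and showed that an irreducible theta divisor has rational singularities \cite{EL97}. Hacon proved that $(A,\frac 1mD)$ is klt as soon as $\lfloor \frac 1mD\rfloor=0$ \cite{Hac99}. The last two results rest on the generic vanishing theorems, and in particular on the fact that cohomological support loci are translates of abelian subvarieties.

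In characteristic $p>0$, the natural substitute for klt is strongly $F$-regular. Hacon showed that $(A,\frac{1-\epsilon}mD)$ is strongly $F$-regular for rational $0<\epsilon<1$ \cite{Hac11}. Hacon and Patakfalvi developed generic vanishing for Cartier modules (see \cite{HP16,HP22} and also \cite{Bau25}). They deduced that an irreducible theta divisor is strongly $F$-regular if $A$ has no supersingular factor \cite{HP22}; see also \cite{Wat16}. Supersingular factors are a real obstacle to this method, because in their presence the support loci need not be linear.

We determine what happens at $\epsilon=0$, for every ppav and every $m$ prime to $p$. We call an effective $\Q$-divisor \emph{tame} if the denominators of its coefficients are prime to $p$. We call $(A,\Theta)$ \emph{exceptional} if $\Theta$ is irreducible, $\dim A\geq 2$, and $A$ is supersingular and can be defined over a finite field.

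\begin{thm}\label{t-point}
Let $(A,\Theta)$ be a ppav of dimension $g\geq 2$ over an algebraically closed field of characteristic $p>0$, with $\Theta$ irreducible.
\begin{enumerate}
\item Let $\Delta\equiv\Theta$ be tame and let $Z\neq A$ be an $F$-pure center of $(A,\Delta)$. Then either $Z$ is a translate of $\Theta$ and $\Delta=Z$, or $Z$ is a point. At most one center is a point.
\item There is a tame $\Delta\equiv\Theta$ having the origin as an $F$-pure center if and only if $(A,\Theta)$ is exceptional. In this case $\Delta$ is unique, and we denote it by $\Delta_A$.
\item If $(A,\Theta)$ is exceptional and $e\geq1$, then $(p^e-1)\Delta_A$ is integral if and only if $A[p^e]$ is the kernel of the $2e$-th iterate of the relative Frobenius.
\end{enumerate}
\end{thm}

For an arbitrary ppav we obtain a splitting theorem.

\begin{thm}\label{t-split}
Let $(A,\Theta)$ be a ppav over an algebraically closed field of characteristic $p>0$, and let $\Delta\equiv\Theta$ be tame. Then there is a decomposition of ppavs
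$$(A,\Theta)\cong\prod_{i=0}^r(A_i,\Theta_i)\qquad\text{with}\qquad \Delta=\sum_{i=0}^r{\rm pr}_i^*\Delta_i,$$
where $A_0$ may be a point, such that
\begin{enumerate}
\item $(A_0,\Delta_0)$ is strongly $F$-regular, and
\item for $i\geq1$, $\Theta_i$ is irreducible, and either $\Delta_i$ is a translate of $\Theta_i$, or $(A_i,\Theta_i)$ is exceptional and $\Delta_i$ is a translate of $\Delta_{A_i}$.
\end{enumerate}
The pair $(A,\Delta)$ is strongly $F$-regular if and only if $r=0$.
\end{thm}

In particular, if $(A,\Theta)$ has no exceptional factor and $\lfloor\Delta\rfloor=0$, then $(A,\Delta)$ is strongly $F$-regular. This is the analog of the theorem of \cite{Hac99}. Without the hypothesis on the factors it fails in every characteristic and every dimension $g\geq2$, by \eqref{c-examples}. Tameness cannot be dropped either, even for ordinary $A$; see \eqref{r-wild}.

\subsection{Sketch of the proof}
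Let $Z$ be a center and $L=\cO_A(\Theta)$. The trace of Frobenius makes $I_Z\otimes L$ a Cartier module. Its Fourier--Mukai transform singles out a subvariety $Y$ with $Z+Y\subset\Theta$, which plays the role of the theta-dual of Pareschi and Popa \cite{PP08}. In characteristic $0$ one would now use that $Y$ is linear. We instead compare two bounds on dimensions.

The first is a relative form of the generic vanishing theorem of \cite{HP16}, proved in Section \ref{s-gv}. It shows that $Z$ and $Y$ are large. The second is a formula for the dimension of a sum of subvarieties, which comes from perverse sheaves as in the work of Debarre and Moonen \cite{DM25}. Together they force $Z+Y$ to be a component of $\Theta$. If $\Theta$ is irreducible, equality in the first bound produces top degree cohomology on $Z$. By adjunction, this only happens when $Z$ or $Y$ is a point.

If $Z$ is a point, then a translate of $\Theta$ is mapped to itself by multiplication by a power of $p$, and this characterizes the exceptional ppavs. The argument can be reversed because the Fourier--Mukai transform is fully faithful, and this constructs $\Delta_A$. Finally, the uniqueness of $\Delta_A$ yields the splitting in \eqref{t-split}.

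\section{Preliminaries}

\subsection{Notation and conventions}
The ground field $k$ is algebraically closed of characteristic $p>0$. Subvarieties are integral and closed. We fix a ppav $(A,\Theta)$ of dimension $g$ and write $L=\cO_A(\Theta)$. Recall that $(A,\Theta)$ is a product of ppavs with irreducible theta divisors, and that the pullbacks of these divisors are the components of $\Theta$.

We identify $A$ with its dual by $a\mapsto P_a=t_a^*L\otimes L^{-1}$. The unique section of $L\otimes P_a$, up to scalars, vanishes at $x$ if and only if $x+a\in\Theta$. If $K\subset A$ is an abelian subvariety, then $K^\perp\subset A$ is the image of $\Pic^0(A/K)$. It is also the kernel of $A\to\Pic^0(K)$, and $K\times K^\perp\to A$ is an isogeny.

We fix a power $q=p^e$ with $e\geq 1$, and $F$ denotes the absolute $q$-th power Frobenius. A prime denotes the twist by the $q$-th power map of $k$, as in $A',L',\Theta'$. We write $F_A:A\to A'$ for the relative Frobenius and $V:A'\to A$ for its dual, so that $V\circ F_A=[q]$ and $F_A^*\Theta'=q\Theta$.

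\subsection{$F$-singularities}\label{ss-F}
A \emph{Cartier module} is a coherent sheaf $M$ with a map $F_*M\to M$. We set $M_n=F^n_*M$, so that there are transition maps $M_{n'}\to M_n$ for $n'\geq n$. It is \emph{nilpotent} if $M_n\to M$ is zero for some $n$.

Let $\Delta\equiv\Theta$ be tame, and choose $q$ such that $(q-1)\Delta$ is integral. Since $\Pic^0(A)$ is divisible, after replacing $\Theta$ by a translate we have $(q-1)\Delta=\ddiv(s)$ with $s\in H^0(A,L^{q-1})$. Multiplication by $s$, followed by the trace of Frobenius for $\omega_A\cong\cO_A$, defines a nonzero map
$$\kappa_s:F_*L\to F_*L^q\to L.$$
A closed subscheme $Z$ is \emph{compatible} if $\kappa_s(F_*(I_Z\otimes L))\subset I_Z\otimes L$. In this case $I_Z\otimes L$ and $L|_Z$ are Cartier modules. The pair $(A,\Delta)$ is \emph{strongly $F$-regular} if only $\emptyset$ and $A$ are compatible.

We check in \eqref{l-Y} that $\kappa_s$ is always surjective. It follows that compatible subschemes are reduced, and that their irreducible components are compatible. The compatible subvarieties are the \emph{$F$-pure centers}, or simply \emph{centers}, and they depend only on $\Delta$. A prime divisor is a center if and only if its coefficient in $\Delta$ is at least $1$. For these standard facts see \cite{Sch09,Sch10}.

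\subsection{The Fourier--Mukai transform}
Let $\cP$ be the normalized Poincar\'e bundle on $A\times A$. We set $\Phi(M)=Rp_{2*}(p_1^*M\otimes\cP)$ and denote its cohomology sheaves by $R^i\Phi(M)$. The corresponding functor on $A'$ is $\Phi'$.

\begin{thm}[{\cite{Muk81}}]\label{t-mukai}
\ 
\begin{enumerate}
\item $\Phi$ is an autoequivalence of $D^b(A)$. We have $\Phi(L)\cong L^{-1}$ and $\Phi(k(0))\cong\cO_A$.
\item $\Phi'\circ F_{A*}\cong V^*\circ\Phi$.
\item If $H=L^\ell$ with $\ell>0$, then $Rp_{1*}(\cP\otimes p_2^*H^{-1})=\cE_H[-g]$ for a vector bundle $\cE_H$, and $[\ell]^*\cE_H$ is a direct sum of copies of an ample line bundle.
\end{enumerate}
\end{thm}

\subsection{Sums of subvarieties}
We use the following results of Weissauer on $\ell$-adic sheaves.

\begin{thm}[{\cite{Wei16}}]\label{t-W}
Let $B$ be an abelian variety over $\Fbar$, and let $Q$ be a perverse sheaf on $B$ which is defined over a finite field.
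\begin{enumerate}
\item There is a rank one local system $\mathcal L$ such that $H^i(B,Q\otimes\mathcal L)=0$ for all $i\neq0$.
\item If $Q$ is simple and $\chi(B,Q)=0$, then $Q$ is invariant under translation by a nonzero abelian subvariety.
\end{enumerate}
\end{thm}

Debarre and Moonen use these results to prove B\'ezout's theorem for abelian varieties in any characteristic \cite{DM25}. The next lemma is obtained by their method.

\begin{lemma}\label{l-sum}
Let $X$ and $Y$ be subvarieties of an abelian variety $B$ over $k$. If $X+Y$ has finite stabilizer, then $\dim(X+Y)=\dim X+\dim Y$.
\end{lemma}

\begin{proof}
Let $T=X+Y$ and suppose that $r=\dim X+\dim Y-\dim T>0$. Dimensions, geometric integrality and finiteness of the stabilizer are preserved by a general specialization, so we may assume that $k=\Fbar$. Let $\alpha:X\times Y\to B$ be the sum map and $C=R\alpha_*({\rm IC}_X\boxtimes{\rm IC}_Y)$. At the generic point of $T$, the complex $C$ has nonzero cohomology in degree $-\dim T-r$. Hence ${}^p\cH^{-r}(C)$ has a simple constituent $Q$ with support $T$.

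Apply (1) of \eqref{t-W} to the direct sum of ${\rm IC}_X$, ${\rm IC}_Y$ and the simple constituents of all the ${}^p\cH^j(C)$. The pullback of $\mathcal L$ under addition is $\mathcal L\boxtimes\mathcal L$, so $H^*(B,C\otimes\mathcal L)$ is concentrated in degree $0$ by the K\"unneth formula. The perverse spectral sequence degenerates, and gives
$$H^0(B,{}^p\cH^{-r}(C)\otimes\mathcal L)=H^{-r}(B,C\otimes\mathcal L)=0.$$
Thus $Q\otimes\mathcal L$ has no cohomology and $\chi(B,Q)=\chi(B,Q\otimes\mathcal L)=0$. By (2) of \eqref{t-W}, the stabilizer of $T$ is infinite. This is a contradiction.
\end{proof}

\section{On generic vanishing for Cartier modules}\label{s-gv}

In this section $M$ is a nonzero Cartier module on $A$. We fix an abelian subvariety $K\subset A$ with quotient $\pi:A\to B=A/K$, and set
$$b=\dim B,\qquad r=\dim\pi(\Supp M).$$
Let $\rho_1,\rho_2$ be the projections of $B\times A$. We define
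$$\cG_n=R(\pi\times1)_*(p_1^*M_n\otimes\cP),\qquad \cC_n=\RHom(\cG_n,\cO_{B\times A}).$$
Then $\Phi(M_n)=R\rho_{2*}\cG_n$, and there are maps $\cC_n\to\cC_{n'}$ for $n'\geq n$. For $K=A$, the following lemma is the generic vanishing theorem of \cite{HP16}, whose proof we adapt.

\begin{lemma}\label{l-factor}
For every $n$ there is $n'\geq n$ such that $\cC_n\to\cC_{n'}$ factors through $\tau^{\geq b-r}\cC_n$.
\end{lemma}

\begin{proof}
Let $H=L^\ell$ with $\ell>0$ prime to $p$. By Grothendieck duality and (3) of \eqref{t-mukai},
$$R\rho_{1*}(\cC_{n'}\otimes\rho_2^*H)\cong\RHom(R\pi_*(M_{n'}\otimes\cE_H),\cO_B).$$
We have $M_{n'}\otimes\cE_H=F^{n'}_*(M\otimes F^{n'*}\cE_H)$. As $p\nmid\ell$, the sheaf $M\otimes F^{n'*}\cE_H$ is a direct summand of
$$[\ell]_*\big([\ell]^*M\otimes F^{n'*}[\ell]^*\cE_H\big).$$
By (3) of \eqref{t-mukai} and Serre vanishing, it has no higher direct images under $\pi$ when $n'\gg0$. Then $R\pi_*(M_{n'}\otimes\cE_H)$ is a sheaf whose support has codimension at least $b-r$ in the smooth variety $B$. Therefore
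$$R^j\rho_{1*}(\cC_{n'}\otimes\rho_2^*H)=0\qquad\text{for }j<b-r\text{ and }n'\gg0.$$

Given $n$, choose $\ell$ so large that every $\cH^j(\cC_n)\otimes\rho_2^*H$ is globally generated over $B$ and has no higher direct images on $B$. Then the natural map
$$R^j\rho_{1*}(\cC_n\otimes\rho_2^*H)\to\rho_{1*}(\cH^j(\cC_n)\otimes\rho_2^*H)$$
is an isomorphism. Comparing with the same map for $n'\gg0$, we see that $\cH^j(\cC_n)\to\cH^j(\cC_{n'})$ is zero for all $j<b-r$.

The complexes $\tau^{<b-r}\cC_n$ all have their cohomology in the interval $[-g,b-r-1]$. Among such complexes, a composition of $g+b-r$ maps which vanish on cohomology is zero. Repeating the previous step, we find $n'$ such that $\tau^{<b-r}\cC_n\to\cC_{n'}$ is zero, as required.
\end{proof}

\begin{prop}\label{p-gv}
There is an integer $n_0$ with the following property. If $Y\subset A$ is a subvariety with generic point $\eta$ and
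$$i>\dim\pi(\Supp M)+\codim(Y+K^\perp),$$
then $R^i\Phi(M_{n_0})_\eta\to R^i\Phi(M)_\eta$ is zero.
\end{prop}

\begin{proof}
Dualizing \eqref{l-factor}, we find $n_0$ such that $\cG_{n_0}\to\cG_0$ factors through
$$\cG=\RHom(\tau^{\geq b-r}\cC_0,\cO_{B\times A}).$$
It suffices to show that $(R^i\rho_{2*}\cG)_\eta=0$. Let $\Sigma_t=\Supp\cH^t(\cG)$. The sheaf $\cH^t(\cG)$ is filtered by subquotients of $\mathcal Ext^{t+j}(\cH^j(\cC_0),\cO)$ with $j\geq b-r$. Hence
$$\dim\Sigma_t\leq g+r-t.$$
Translation of the second factor by a point of $K^\perp$ changes $\cG_0$, and hence $\cG$, only by a line bundle pulled back from $B$. So $\Sigma_t$ is invariant under $K^\perp$.

Suppose that $(R^a\rho_{2*}\cH^t(\cG))_\eta\neq0$. Then the fiber of $\Sigma_t\to A$ over $\eta$ has dimension at least $a$. By semicontinuity and invariance, the same holds over every point of $Y+K^\perp$. Thus $a+\dim(Y+K^\perp)\leq g+r-t$, that is $a+t\leq r+\codim(Y+K^\perp)$. We conclude by the hypercohomology spectral sequence.
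\end{proof}

We also need a nonvanishing statement (cf.\ \cite{HP16,HP22,Bau25}).

\begin{lemma}\label{l-nonvan}
Assume that $M$ is not nilpotent. Then there are an integer $n$ and a subvariety $Y\subset A$, with generic point $\eta$ and codimension $c$, such that
\begin{enumerate}
\item $H^0(A,M\otimes P_a)\neq0$ for all $a\in Y(k)$, and
\item $R^c\Phi(M_{n'})_\eta\to R^c\Phi(M_n)_\eta$ is nonzero for all $n'\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $K=A$, so that $\cC_n=\RHom(\Phi(M_n),\cO_A)$. By cohomology and base change, $\cC_n$ lies in degrees $\leq0$, and the fiber of $N_n=\cH^0(\cC_n)$ at $a$ is dual to $H^0(A,M_n\otimes P_a)$. The kernels of the maps $N_0\to N_n$ stabilize, say for $n\geq n_1$. Let $\bar N$ be the image of $N_0$ in $N_{n_1}$. By \eqref{l-factor}, there is $n\geq n_1$ such that $\cC_{n_1}\to\cC_n$ factors through $N_{n_1}$. So $\cC_0\to\cC_n$ factors as
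$$\cC_0\to\bar N\to\cC_n,$$
and $\bar N\to N_{n'}$ is injective for all $n'\geq n$.

If $\bar N=0$, then $M_n\to M$ is zero by (1) of \eqref{t-mukai}, contrary to our assumption. Let $Y$ be an irreducible component of $\Supp\bar N\subset\Supp N_0$. Then (1) holds. As $\bar N_\eta$ has finite length, it maps to the local cohomology module $H^0_{\m_\eta}(\cC_{n,\eta})$, and its image in $H^0_{\m_\eta}(\cC_{n',\eta})$ is nonzero for all $n'\geq n$. By local duality, $H^0_{\m_\eta}(\cC_{n',\eta})$ is the Matlis dual of $R^c\Phi(M_{n'})_\eta$. This gives (2).
\end{proof}

\section{Classification of $F$-pure centers}

Throughout this section $\Delta\equiv\Theta$ is tame, and $\Theta$ and $s$ are chosen as in Subsection \ref{ss-F}.

\subsection{The dual subvariety}

\begin{lemma}\label{l-Y}
Let $Z\neq\emptyset,A$ be a compatible subscheme. Then there are an integer $n$ and a subvariety $Y$, with generic point $\eta$ and codimension $c\geq1$, such that $Z_{\rm red}+Y\subset\Theta$ and
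$$R^{c-1}\Phi(F^{n'}_*(L|_Z))_\eta\to R^{c-1}\Phi(F^n_*(L|_Z))_\eta$$
is nonzero for all $n'\geq n$. Moreover, $\kappa_s$ is surjective.
\end{lemma}

\begin{proof}
The Cartier module $M=I_Z\otimes L$ is not nilpotent, since $\kappa_s$ is generically surjective. Let $n$ and $Y$ be given by \eqref{l-nonvan}. By (1) of that lemma, $Z_{\rm red}+Y\subset\Theta$, and so $c\geq1$. Ample line bundles on $A$ have no higher cohomology, so $R^c\Phi(F^{n'}_*L)=0$. Hence the connecting maps
$$R^{c-1}\Phi(F^{n'}_*(L|_Z))\to R^c\Phi(M_{n'})$$
are surjective, and the first assertion follows from (2) of \eqref{l-nonvan}.

The image of $\kappa_s$ is $I_W\otimes L$ for a compatible subscheme $W\neq A$, and the map $F_*(L|_W)\to L|_W$ is zero. By the first assertion, $W=\emptyset$.
\end{proof}

\begin{prop}\label{p-sum}
Let $Z\neq A$ be a center and let $Y$ be as in \eqref{l-Y}. Then $Z+Y$ is an irreducible component of $\Theta$. If $\Theta$ is irreducible, then $\dim Z+\dim Y=g-1$.
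\end{prop}

\begin{proof}
Let $K$ be the largest abelian subvariety stabilizing $Z+Y$, and consider $\pi:A\to A/K$ and $\pi^\perp:A\to A/K^\perp$. Applying \eqref{p-gv} to the Cartier module $F^n_*(L|_Z)$, we obtain
$$c-1\leq\dim\pi(Z)+\codim(Y+K^\perp)=\dim\pi(Z)+\dim K-\dim\pi^\perp(Y).$$
The stabilizer of $\pi(Z)+\pi(Y)$ is finite, and $(\pi,\pi^\perp)$ is a finite morphism. So \eqref{l-sum} gives
\begin{align*}
\dim(Z+Y)&=\dim K+\dim\pi(Z)+\dim\pi(Y)\\
&\geq c-1+\dim\pi^\perp(Y)+\dim\pi(Y)\\
&\geq c-1+\dim Y=g-1.
\end{align*}
Thus $Z+Y$ is a component of $\Theta$. If $\Theta$ is irreducible, then $K=0$, and the first line gives the last assertion.
\end{proof}

\subsection{Irreducible theta divisors}

\begin{prop}\label{p-centers}
Assume that $\Theta$ is irreducible, and let $Z\neq A$ be a center of dimension $d>0$. Then $Z$ is a translate of $\Theta$ and $\Delta=Z$.
\end{prop}

\begin{proof}
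Let $n,Y,c$ be as in \eqref{l-Y}. By \eqref{p-sum} we have $Z+Y=\Theta$ and $c-1=d$. So the support of $R^d\Phi(F^n_*(L|_Z))$ contains $Y$. Fix $a\in Y(k)$ and put $P=P_a^{q^n}$. Top degree cohomology commutes with base change, so $H^d(Z,(L\otimes P)|_Z)\neq0$. By duality, there is a nonzero map $(L\otimes P)|_Z\to\omega_Z$ to the dualizing sheaf, which is torsion free.

Let $\nu:Z^\nu\to Z$ be the normalization, $\mathfrak c$ the conductor ideal, and $C$ the Weil divisor on $Z^\nu$ defined by $\mathfrak c$. We have
$$\mathfrak c\cdot\omega_Z\subset\mathcal Hom(\nu_*\cO_{Z^\nu},\omega_Z)=\nu_*\omega_{Z^\nu}.$$
Writing line bundles additively, it follows that
$$K_{Z^\nu}+C-\nu^*L-\nu^*P\sim E_1\geq0.$$

On the other hand, $\kappa_s$ induces a surjection $\kappa:F_*(L|_Z)\to L|_Z$. As is well known, $\kappa$ preserves the conductor: if $x$ is a local section of $\mathfrak c\cdot L|_Z$ and $h$ is a local section of $\nu_*\cO_{Z^\nu}$, then $h\kappa(x)=\kappa(h^qx)$ lies in $L|_Z$. Thus, away from a subset of codimension $2$ in $Z^\nu$, we have a nonzero map $F_*\cO(\nu^*L-C)\to\cO(\nu^*L-C)$. By duality for $F$,
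$$(q-1)(\nu^*L-C-K_{Z^\nu})\sim E_2\geq0.$$
The effective divisor $(q-1)E_1+E_2\sim-(q-1)\nu^*P$ is numerically trivial, so it is zero. We have shown that $\nu^*P_a$ is killed by $q^n(q-1)$ for every $a\in Y(k)$.

Let $B\neq0$ be the abelian subvariety generated by $Z-Z$. The Albanese variety of $Z^\nu$ surjects onto $B$, so $\Pic^0(B)\to\Pic(Z^\nu)$ has finite kernel. Therefore the image of $Y$ in $\Pic^0(B)$ is finite, and $Y$ lies in a translate of $B^\perp$. Now $Z$ lies in a translate of $B$, and
$$\dim Z+\dim Y=\dim B+\dim B^\perp-1.$$
So either $Z$ is a translate of $B$, or $Y$ is a translate of $B^\perp$. The stabilizer of $Z+Y=\Theta$ is trivial. This excludes the first case, and in the second case it shows that $Y$ is a point. Hence $Z$ is a translate of $\Theta$. Finally $\Delta\geq Z$ and $\Delta\equiv Z$, so $\Delta=Z$.
\end{proof}

\begin{lemma}\label{l-one}
At most one center of $(A,\Delta)$ is a point.
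\end{lemma}

\begin{proof}
Otherwise, let $Z$ be the union of two such centers and $M=I_Z\otimes L$. The sheaf $R^1\Phi(M_n)$ is the cokernel of $R^0\Phi(F^n_*L)\to R^0\Phi(F^n_*(L|_Z))$. For $n=0$ these are vector bundles of ranks $1$ and $2$, so $R^1\Phi(M)$ has positive rank. Since $F^n_*(L|_Z)\to L|_Z$ is an isomorphism, $R^1\Phi(M_n)\to R^1\Phi(M)$ is surjective for all $n$. This contradicts \eqref{p-gv} with $K=Y=A$ and $i=1$.
\end{proof}

\section{Existence and splitting}

\subsection{Zero dimensional centers}
In this section it is convenient to use the $k$-linear form $F_{A*}L\to L'$ of $\kappa_s$, which we denote by the same symbol. By duality for $F_A$, the assignment $s\mapsto\kappa_s$ identifies $H^0(A,L^{q-1})$ with $\Hom(F_{A*}L,L')$. By \eqref{t-mukai}, we obtain a $k$-linear isomorphism
$$T:H^0(A,L^{q-1})\to\Hom(V^*\Phi(L),\Phi'(L')),\qquad T(s)=\Phi'(\kappa_s).$$
Here $T(s)$ is a map of line bundles on $A'$. Its fiber at $w\in A'(k)$ is the map of one dimensional vector spaces
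$$H^0(A,L\otimes F_A^*P_w)\to H^0(A',L'\otimes P_w)$$
induced by $\kappa_s$.

\begin{lemma}\label{l-origin}
Let $0\neq s\in H^0(A,L^{q-1})$. The origin is compatible with $\kappa_s$ if and only if
$$V^*\Theta=\Theta'+\ddiv T(s).$$
Such a section $s$ exists if and only if $[q](\Theta)\subset\Theta$, and it is then unique up to a scalar.
\end{lemma}

\begin{proof}
Let $\ev:L\to k(0)$ and $\ev':L'\to k(0)$ be the evaluation maps. The origin is compatible if and only if $\ev'\circ\kappa_s$ is a scalar multiple of $F_{A*}(\ev)$. By \eqref{t-mukai}, this means that $\Phi'(\ev')\circ T(s)$ is a scalar multiple of $V^*\Phi(\ev)$. Now $\Phi(\ev):L^{-1}\to\cO_A$ is nonzero, so its divisor is $\Theta$. Likewise the divisor of $\Phi'(\ev')$ is $\Theta'$. This proves the first assertion.

As $T$ is bijective, a solution $s$ exists if and only if $V^*\Theta\geq\Theta'$, and it is then unique up to a scalar. Since $\Theta'$ is reduced and is the image of $\Theta$ under $F_A$, this inequality means that $[q](\Theta)\subset\Theta$.
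\end{proof}

\begin{prop}\label{p-stable}
Assume that $\Theta$ is irreducible and $g\geq2$. The following are equivalent.
\begin{enumerate}
\item Some translate of $\Theta$ is mapped to itself by $[q]$.
\item $A[q]=\ker(F_{A'}\circ F_A)$.
\end{enumerate}
They hold for some power $q$ of $p$ if and only if $(A,\Theta)$ is exceptional.
\end{prop}

\begin{proof}
Assume (1). We may suppose that $V(\Theta')=\Theta$. Let $f$ be the $p$-rank of $A$, so that $\ker V$ has order $q^g$ and has $q^f$ points. The translates of $\Theta'$ by these points are distinct, and for some integer $\mu\geq1$ we have
$$V^*\Theta=\mu\sum_{a\in(\ker V)(k)}(\Theta'+a).$$
Pulling back by $F_A$ shows that $V^*\Theta\equiv q\Theta'$. Hence $\mu q^f=q$.

Suppose that $f>0$, so that $f=\mu=1$. The identity component of $\ker V$ has order $q^{g-1}>1$ and preserves the reduced divisor $V^*\Theta$. Being infinitesimal, it preserves the open subscheme obtained by removing all components other than $\Theta'$, and hence its closure $\Theta'$. This is impossible for a principal polarization. So $f=0$ and $V^*\Theta=q\Theta'$.

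Let $G\subset A'$ be the scheme theoretic stabilizer of the ample divisor $q\Theta'$. It is finite and contains $\ker V$. It also contains $\ker F_{A'}$, because $q\Theta'$ is a pullback under $F_{A'}$. The divisor $q\Theta'$ descends to an ample divisor $D$ on $A'/G$, and
$$q^g=\chi(\cO_{A'}(q\Theta'))=|G|\cdot\chi(\cO_{A'/G}(D))\geq|G|.$$
Both kernels have order $q^g$. Hence $\ker V=G=\ker F_{A'}$, which gives (2).

Assume (2). Then $[q]=u\circ F_{A'}\circ F_A$ for an isomorphism $u:A''\to A$. Since $[q]^*\Theta\equiv q^2\Theta$, we have $u^*\Theta\equiv\Theta''$. So $[q](\Theta)=u(\Theta'')=\Theta+b$ for some $b\in A(k)$. If $(q-1)x=b$, then $[q]$ maps $\Theta-x$ to itself. This proves (1).

The equation $[q]=u\circ F_{A'}\circ F_A$ also shows that all slopes of $A$ equal $\frac12$, so $A$ is supersingular. As $u$ respects the polarizations, the moduli point of $(A,\Theta)$ is fixed by the $q^2$-th power Frobenius. Thus $A$ is defined over a finite field.

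Conversely, let $A$ be supersingular and defined over a finite field. Its Frobenius endomorphism is semisimple, and each eigenvalue is a root of unity times the square root of the cardinality of the field. Over a suitable extension $\mathbb F_{q^2}$ it is therefore equal to $[q]$, and (2) holds.
\end{proof}

\begin{proof}[Proof of \eqref{t-point}]
Part (1) is \eqref{p-centers} together with \eqref{l-one}.

By \eqref{l-origin} and \eqref{p-stable}, there is an effective $\Delta\equiv\Theta$ with $(q-1)\Delta$ integral and with the origin as a center if and only if $A[q]=\ker(F_{A'}\circ F_A)$. This proves the existence statement in (2). It also proves (3) once uniqueness is known.

Let $\Delta_1$ and $\Delta_2$ be tame, numerically equivalent to $\Theta$, and have the origin as a center. Choose a common $q$ and translates $\Theta_j$ of $\Theta$ with $(q-1)\Delta_j\sim(q-1)\Theta_j$. By \eqref{l-origin}, $[q](\Theta_j)=\Theta_j$. Writing $\Theta_2=\Theta_1+a$, we deduce that $(q-1)a=0$. Hence $(q-1)\Delta_1$ and $(q-1)\Delta_2$ both belong to $|(q-1)\Theta_1|$, and they are equal by \eqref{l-origin}.
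\end{proof}

\subsection{Products}

\begin{proof}[Proof of \eqref{t-split}]
If $r>0$, then $(A_1,\Delta_1)$ has a center other than $A_1$. Its inverse image in $A$ is compatible, so $(A,\Delta)$ is not strongly $F$-regular. This proves the last assertion.

We construct the decomposition by induction on $g$. We may assume that $(A,\Delta)$ is not strongly $F$-regular, so that it has a center $Z\neq A$. By \eqref{p-sum}, $Z$ lies in a translate of a component of $\Theta$. Hence we can write
$$A=A_1\times B,\qquad L=L_1\boxtimes L_B,$$
as a product of ppavs, where $\Theta_1$ is irreducible and $Z_1={\rm pr}_1(Z)\neq A_1$. Let $S\subset H^0(A_1,L_1^{q-1})$ be the vector space of those $\sigma$ such that $Z_1$ is compatible with $\kappa_\sigma$. By \eqref{t-point}, the divisor of a nonzero $\sigma\in S$ is determined by $Z_1$. The same is clear if $\dim A_1=1$, since the divisor is then $(q-1)Z_1$. Thus $\dim S\leq1$.

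Write $s=\sum s_j\otimes t_j$ with $s_j\in H^0(A_1,L_1^{q-1})$ and $t_j\in H^0(B,L_B^{q-1})$. For $w\in B'(k)$, choose generators
$$\vartheta\in H^0(B,L_B\otimes F_B^*P_w),\qquad \vartheta'\in H^0(B',L_B'\otimes P_w),$$
and define a linear form $\lambda_w$ on $H^0(B,L_B^{q-1})$ by $\kappa_t(\vartheta)=\lambda_w(t)\vartheta'$. Put $\sigma_w=\sum\lambda_w(t_j)s_j$. The trace of Frobenius on $A$ is the tensor product of the traces on the factors. So for every local section $x$ of $L_1$ we have
$$\kappa_s(x\otimes\vartheta)=\kappa_{\sigma_w}(x)\otimes\vartheta'.$$
If $x$ vanishes on $Z_1$, then $x\otimes\vartheta$ vanishes on $Z$, and so the right hand side vanishes on $Z'$. For general $w$, the section $\vartheta'$ is not identically zero on the integral scheme $Z'$. Then $\kappa_{\sigma_w}(x)$ vanishes on $Z_1'$. Hence $\sigma_w\in S$ for general $w$.

Up to a nonzero scalar, $\lambda_w(t)$ is the value of $T(t)$ at $w$. Since $T$ is injective, the forms $\lambda_w$ for general $w$ span the dual of $H^0(B,L_B^{q-1})$. Therefore $s\in S\otimes H^0(B,L_B^{q-1})$, and
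$$\Delta={\rm pr}_1^*\Delta_1+{\rm pr}_B^*\Delta_B,$$
where $Z_1$ is a center of $(A_1,\Delta_1)$. By \eqref{t-point}, or directly if $\dim A_1=1$, the divisor $\Delta_1$ is as in (2). We conclude by applying the inductive hypothesis to $(B,\Delta_B)$.
\end{proof}

\section{Applications to pluri-theta divisors}

Recall that $A$ is \emph{superspecial} if it is a product of supersingular elliptic curves. For $g\geq2$ this holds if and only if Frobenius acts as zero on $H^1(A,\cO_A)$ \cite{Oor75}, that is, if and only if condition (2) of \eqref{p-stable} holds with $q=p$.

\begin{cor}\label{c-examples}
Fix $k$ and $g\geq2$.
\begin{enumerate}
\item There are infinitely many indecomposable ppavs of dimension $g$ carrying a tame $\Delta\equiv\Theta$ such that $\lfloor\Delta\rfloor=0$ and $(A,\Delta)$ is not strongly $F$-regular.
\item For fixed $m$ prime to $p$, only finitely many of them carry such a $\Delta$ with $m\Delta$ integral.
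\end{enumerate}
\end{cor}

\begin{proof}
The supersingular locus in the moduli space of ppavs has dimension $\lfloor g^2/4\rfloor\geq1$ \cite{LO98}. The same formula shows that its decomposable part has smaller dimension. The superspecial points are finite in number. So there are infinitely many exceptional ppavs which are not superspecial. For these, $\Delta_A$ is not integral by (3) of \eqref{t-point}, and so $\lfloor\Delta_A\rfloor=0$ by (1) of \eqref{t-point}. This proves (1).

In (2), $\Delta$ is a translate of $\Delta_A$. Choose $q$ with $m\mid q-1$. By (3) of \eqref{t-point} and the proof of \eqref{p-stable}, the moduli point of $(A,\Theta)$ is rational over $\mathbb F_{q^2}$.
\end{proof}

The next result is an analog of the characterization of products of elliptic curves in \cite{Hac99}.

\begin{cor}
Assume that $(A,\Theta)$ has no exceptional factor. Let $D\equiv m\Theta$ be effective, with $p\nmid m$. If $\mult_xD\geq mg$ for some $x\in A(k)$, then $(A,\Theta)$ is a product of elliptic curves and $\frac1mD$ is a translate of $\Theta$.
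\end{cor}

\begin{proof}
Decompose $\Delta=\frac1mD$ as in \eqref{t-split}. Let $g_i=\dim A_i$, and let $\m$ be the ideal of $x_i={\rm pr}_i(x)$. We have $\m^{g_i(q-1)+1}\subset\m^{[q]}$. The surjectivity in \eqref{l-Y} therefore gives $\mult_{x_i}\Delta_i\leq g_i$, and the same inclusion shows that equality makes $x_i$ a center. By assumption equality holds for every $i$. So $A_0$ is a point, and $g_i=1$ for $i\geq1$ by (2) of \eqref{t-point}.
\end{proof}

\begin{rmk}
By $F$-adjunction \cite{Sch09}, an irreducible $\Theta$ is strongly $F$-regular if and only if no center of $(A,\Theta)$ is strictly contained in $\Theta$. By \eqref{t-point}, this fails exactly when $(A,\Theta)$ is exceptional and $\Delta_A$ is a translate of $\Theta$, which forces $A$ to be superspecial. Thus the case $m=1$ contains the theorem of \cite{HP22}. We do not determine here for which superspecial ppavs the two alternatives in (2) of \eqref{t-split} coincide.
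\end{rmk}

\begin{rmk}\label{r-wild}
Let $\Theta$ be irreducible with $g\geq2$, and suppose that $a\in A(k)$ has order $p$. Then $p\Theta\sim p(\Theta+a)$. The rational function defining this pencil is not a $p$-th power, so a general member $D$ is reduced and $\lfloor\frac1pD\rfloor=0$. At any point $x\in\Theta\cap(\Theta+a)$, the local equation of $D$ lies in $\m_x^{[p]}$. Hence $(A,\frac1pD)$ is not strongly $F$-regular. This shows that \eqref{t-split} fails for divisors which are not tame.
\end{rmk}

\end{document}
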